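\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\title[A short proof of the Li--Wang theorem]
{A short proof of the Li--Wang theorem on conformal metrics on a punctured ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Wang proved that a conformal metric on a punctured ball with infinite
volume and scalar curvature in $L^{n/2}$ has volume density one at infinity and
blows down to $\R^n$, and that its conformal factor divided by the Green function
lies in $W^{2,p}$ for all $p<n/2$. We give a short proof of the whole statement.
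After inverting the ball and filling the hole, a single growth estimate lets us
pass to the blow-down on all of $\R^n$, where Liouville's theorem identifies the
limit. No three circles theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Huber \cite{Huber}, if the negative part of the curvature of a
complete surface is integrable, then the surface can be conformally compactified
by adding finitely many points. In dimension $n\geq3$, one usually asks the
corresponding question for a complete conformal metric on a domain of a closed
manifold. Carron and Herzlich \cite{CH} showed that the complement of the domain
is finite if the scalar curvature $R$ is in $L^{n/2}$ and the volume growth is at
most Euclidean. Chen and Li \cite{CL} reached the same conclusion when the Ricci
curvature is in $L^{n/2}$. In the converse direction, Aldana, Carron and Tapie
\cite{ACT} used strong $A_\infty$ weights to show that a conformal metric on $\R^n$
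with infinite volume and $R\in L^{n/2}$ has Euclidean volume growth, up to
multiplicative constants.

The exact asymptotics at a puncture were found by Li and Wang
\cite[Theorem 1.2]{LW}. Let $B\subset\R^n$ be the unit ball and $V_n$ its volume.

\begin{thm}[Li--Wang]\label{main}
Let $n\geq3$, let $g_0$ be a smooth metric on $\overline B$, and let
$g=u^{\frac4{n-2}}g_0$, where $u$ is smooth and positive on
$\overline B\setminus\{0\}$. Suppose that
$$
\int_{B\setminus\{0\}}|R(g)|^{\frac n2}\,dV_g<\infty,\qquad
\vol(\overline B\setminus\{0\},g)=\infty .
$$
Then, for every $x_0\in\overline B\setminus\{0\}$, the following hold.
\begin{itemize}
\item[1)] $\vol(B^g_\rho(x_0),g)/(V_n\rho^n)\to1$ as $\rho\to\infty$.
\item[2)] $(\overline B\setminus\{0\},\rho^{-2}g,x_0)\to(\R^n,0)$ in the pointed
Gromov--Hausdorff sense as $\rho\to\infty$.
\item[3)] $G^{-1}u\in W^{2,p}(B_{1/2})$ for all $p<\frac n2$, where
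$-\Delta_{g_0}G=\delta_0$ and $G|_{\partial B}=0$.
\end{itemize}
\end{thm}

The purpose of this paper is to prove Theorem \ref{main} in a simpler way.
In \cite{LW}, the function $u$ is rescaled on annuli, with compactness supplied by
the $\epsilon$-regularity theory of \cite{DLX}. The limits are harmonic on
$\R^n\setminus\{0\}$, so they have the form $a+b|x|^{2-n}$, and a three circles
theorem is proved and iterated to show that $a=0$. The global statements are then
assembled from a list of comparisons between neighboring annuli.

We instead send the puncture to infinity and fill the resulting hole arbitrarily.
The conformal factor becomes a positive solution $w$ on $\R^n$ of a linear equation
with potential in $L^{n/2}$. If $m(r)$ is the geometric mean of $w$ on $B_r$, we show that
\begin{equation}\label{key}
\int_{B_r}w^q\leq C_q\bigl(1+r^nm(r)^q\bigr)
\qquad\text{for all } r>0,\ q\geq\tfrac{2n}{n-2}.
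\end{equation}
For $q=\frac{2n}{n-2}$, infinite volume means exactly that the left side tends to
infinity, so the term $1$ becomes negligible. Hence $w(r\,\cdot)/m(r)$ is controlled
on whole balls, including the origin. Its limits are entire positive harmonic
functions, and thus constants. There is no second solution to rule out, and
distances and volumes can be read off at a single scale.

The individual techniques have earlier sources. The setting of $\R^n$ is that of
\cite{ACT}, and the idea of rescaling to a harmonic limit, normalized by a mean of
the logarithm, is taken from \cite{LW}. The proof of \eqref{key} combines Moser's
logarithmic estimate \cite{Moser}, also used in \cite{DLX,LW}, with the absorption
argument of Brezis and Kato \cite{BK}. Proposition \ref{distance} is a variant of
results in \cite{DLX} and \cite[Proposition 2.4]{LW}. We prove it directly, using
Morrey's inequality on balls as in \cite{ACT}, and on spheres as in quasiconformal
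theory \cite{Gehring}. No result of \cite{ACT,DLX,LW} is assumed.

Section 2 contains the proof of \eqref{key} and the criterion for convergence of
distances. Theorem \ref{main} is proved in Section 3.

\section{Preliminaries}

We write $B_r(x)$ for Euclidean balls, $B_r=B_r(0)$, and $2^*=\frac{2n}{n-2}$. The
mean of $\phi$ over $B_r$ is denoted by $(\phi)_r$. Gradients, norms and integrals
are Euclidean unless a metric is indicated, and metrics are identified with their
matrices. Constants $C$ may depend on the given solution and on fixed exponents,
but never on the scale $r$.

Besides the Sobolev embeddings, interior Schauder estimates and basic properties of
harmonic functions, we use three classical facts.

\begin{itemize}
\item[(A)] \emph{The John--Nirenberg inequality} \cite[Theorem 7.21]{GT}. If
$\phi\in W^{1,1}_{\loc}(\R^n)$ and $\int_{B_r(x)}|\nabla\phi|\leq Kr^{n-1}$ for all
balls, then there is $\sigma=\sigma(n,K)>0$ such that
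$\int_{B_r}e^{\sigma|\phi-(\phi)_r|}\leq C(n)r^n$ for all $r>0$.

\item[(B)] \emph{The interior $L^p$ estimate} \cite[Theorem 9.11]{GT}. For bounded
domains $\Omega'\Subset\Omega$, $1<p<\infty$, a symmetric uniformly elliptic matrix
$a\in C^1(\overline\Omega)$, and $v\in C^2(\overline\Omega)$,
$$
\|v\|_{W^{2,p}(\Omega')}\leq
C\bigl(\|\dv(a\nabla v)\|_{L^p(\Omega)}+\|v\|_{L^p(\Omega)}\bigr).
$$
Here $C$ depends only on $p$, the domains, the ellipticity constant and a bound
for $\|a\|_{C^1}$.

\item[(C)] \emph{Bounds for the Green function} \cite[Theorem 1.1]{GW}. The function
$G$ is positive in $B\setminus\{0\}$, and $C^{-1}|x|^{2-n}\leq G(x)\leq C|x|^{2-n}$
near $0$.
\end{itemize}

\subsection{Regularity}

Throughout this subsection, $w$ is a smooth positive solution of
\begin{equation}\label{eq}
-\dv(a\nabla w)=fw\quad\text{on }\R^n,\qquad f\in L^{\frac n2}(\R^n),
\end{equation}
where $a$ is smooth and symmetric, and $\kappa^{-1}I\leq a\leq\kappa I$ for some
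constant $\kappa$. The norm of $f$ need not be small. Put
$$
m(r)=\exp\bigl((\log w)_r\bigr).
$$

\begin{lem}\label{log}
There are $C,\sigma>0$ such that, for all $x\in\R^n$, $r>0$ and $L\geq1$,
$$
\int_{B_r(x)}|\nabla\log w|^2\leq Cr^{n-2},\qquad
(w^\sigma)_r\leq Cm(r)^\sigma,\qquad m(Lr)\leq C(L)m(r).
$$
\end{lem}

\begin{proof}
Let $\phi=\log w$. Take $\eta\in C_c^\infty(B_{2r}(x))$ with $0\leq\eta\leq1$,
$\eta=1$ on $B_r(x)$ and $|\nabla\eta|\leq2/r$. Testing \eqref{eq} with $\eta^2/w$ gives
$$
\int\eta^2a\nabla\phi\cdot\nabla\phi
=2\int\eta\,a\nabla\phi\cdot\nabla\eta-\int f\eta^2 .
$$
By the inequalities of Young and H\"older,
$$
\int\eta^2|\nabla\phi|^2\leq C\int|\nabla\eta|^2+C\|f\|_{L^{n/2}}r^{n-2}\leq Cr^{n-2}.
$$
This is the first estimate. It implies $\int_{B_r(x)}|\nabla\phi|\leq Cr^{n-1}$, so
(A) gives the second. By (A) again,
$$
|(\phi)_r-(\phi)_{Lr}|\leq\frac1{|B_r|}\int_{B_{Lr}}|\phi-(\phi)_{Lr}|\leq CL^n,
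$$
which gives the third.
\end{proof}

\begin{lem}\label{growth}
The estimate \eqref{key} holds for every $q\geq2^*$.
\end{lem}

\begin{proof}
Let $\beta=q/2^*\geq1$ and $v=w^\beta$. For $\eta\in C_c^\infty(\R^n)$ with
$0\leq\eta\leq1$, testing \eqref{eq} with $\eta^2w^{2\beta-1}$ gives
$$
\frac{2\beta-1}{\beta^2}\int\eta^2a\nabla v\cdot\nabla v
=-\frac2\beta\int\eta v\,a\nabla v\cdot\nabla\eta+\int f\eta^2v^2 .
$$
By the inequalities of Young and Sobolev,
$$
\|\eta v\|_{L^{2^*}}^2\leq C_1\int v^2|\nabla\eta|^2+C_1\int|f|\eta^2v^2,
\qquad C_1=C_1(n,\kappa,q).
$$
Fix a ball $K$ with $C_1\|f\|_{L^{n/2}(\R^n\setminus K)}\leq\frac12$. The last term
is at most $C_1\int_K|f|v^2+\frac12\|\eta v\|_{L^{2^*}}^2$, and $\int_K|f|v^2$ is a
finite number independent of $\eta$. Therefore
\begin{equation}\label{energy}
\|\eta v\|_{L^{2^*}}\leq C+C\|v\nabla\eta\|_{L^2}.
\end{equation}

Define $t>0$ by $\frac1t=\frac kn+\frac1{2^*}$, where the integer $k\geq2$ is so
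large that $\beta t\leq\sigma$. Take $\eta=\zeta^k$, where
$\zeta\in C_c^\infty(B_{2r})$, $0\leq\zeta\leq1$, $\zeta=1$ on $B_r$ and
$|\nabla\zeta|\leq2/r$. Then
$v|\nabla\eta|\leq\frac{2k}r(\eta v)^{1-\frac1k}v^{\frac1k}$. Since
$\frac12=(1-\frac1k)\frac1{2^*}+\frac1{kt}$, H\"older's inequality yields
$$
\|v\nabla\eta\|_{L^2}\leq 2k\,\|\eta v\|_{L^{2^*}}^{1-\frac1k}\,Y^{\frac1k},
\qquad Y=r^{-k}\Bigl(\int_{B_{2r}}w^{\beta t}\Bigr)^{\frac1t}.
$$
Inserting this in \eqref{energy} and using Young's inequality, we get
$\|\eta v\|_{L^{2^*}}\leq C(1+Y)$. As $\beta t\leq\sigma$, Jensen's inequality and
Lemma \ref{log} give
$$
Y\leq Cr^{\frac nt-k}m(2r)^\beta\leq Cr^{\frac n{2^*}}m(r)^\beta .
$$
Raising to the power $2^*$ proves \eqref{key}.
\end{proof}

\begin{rem}
The term $1$ in \eqref{key} cannot be dropped in general. For the round sphere,
$w=(1+|x|^2)^{\frac{2-n}2}$ and $r^nm(r)^{2^*}\to0$.
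\end{rem}

\subsection{Convergence of Distance Functions}

\begin{pro}\label{distance}
Let $g_k=w_k^{\frac4{n-2}}h_k$, where $h_k$ are smooth metrics and $w_k$ are smooth
positive functions on $\R^n$. Suppose that
\begin{itemize}
\item[1)] the $h_k$ are uniformly bounded, and $h_k\to I$ locally uniformly on
$\R^n\setminus\{0\}$;
\item[2)] $w_k\to1$ in $L^q_{\loc}(\R^n)$ for all $q<\infty$, and in
$W^{1,s}_{\loc}(\R^n\setminus\{0\})$ for some $s>n-1$.
\end{itemize}
Then $d_{g_k}(x,y)\to|x-y|$ locally uniformly on $\R^n\times\R^n$. Moreover,
$(\R^n,g_k,0)\to(\R^n,0)$ in the pointed Gromov--Hausdorff sense, and
$\vol(B_1^{g_k}(0),g_k)\to V_n$.
\end{pro}

\begin{proof}
Let $\lambda_k$ and $\Lambda_k$ be the square roots of the smallest and largest
eigenvalues of $g_k$. On each ball, $\Lambda_k$ and $\sqrt{\det g_k}$ tend to $1$ in
measure and are bounded in every $L^q$, $q<\infty$. So they tend to $1$ in every
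such $L^q$.

The function $d_{g_k}(x,\cdot)$ is locally Lipschitz, and
$|\nabla d_{g_k}(x,\cdot)|\leq\Lambda_k$ a.e. Morrey's inequality with exponent $2n$
gives $d_{g_k}(x,y)\leq C(L)|x-y|^{1/2}$ for $x,y\in B_L$. By the triangle inequality
and the Arzel\`a--Ascoli theorem, every subsequence of $d_{g_k}$ has a further
subsequence converging locally uniformly to some $d$. For
$X\in C_c^\infty(\R^n,\R^n)$,
$$
\Bigl|\int d(x,\cdot)\dv X\Bigr|\leq\lim_{k\to\infty}\int\Lambda_k|X|=\int|X| .
$$
Hence $d(x,\cdot)$ is $1$-Lipschitz, and $d(x,y)\leq|x-y|$.

For the reverse inequality, fix $x\neq y$ and put
$\mu_k(t)=\min_{\partial B_t(x)}\lambda_k$. Along any path $\gamma$ from $x$ to $y$,
the $g_k$-speed is at least $\mu_k(t)|t'|$, where $t=|\gamma-x|$. Thus
\begin{equation}\label{cross}
d_{g_k}(x,y)\geq\int_0^{|x-y|}\mu_k(t)\,dt .
\end{equation}
Let $J$ be a compact interval in $(0,\infty)\setminus\{|x|\}$. The closed shell
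$S=\{z:|z-x|\in J\}$ misses the origin. Since $s>n-1$, the space $W^{1,s}$ of each
sphere $\partial B_t(x)$ embeds in $C^0$, uniformly for $t\in J$. Integrating in $t$,
we obtain
$$
\int_J\max_{\partial B_t(x)}|w_k-1|^s\,dt\leq
C(J)\int_S\bigl(|w_k-1|^s+|\nabla w_k|^s\bigr)\to0 .
$$
Also $h_k\to I$ uniformly on $S$. So $\mu_k\to1$ in measure on every such $J$, and
therefore on $(0,|x-y|)$. Fatou's lemma and \eqref{cross} give $d(x,y)\geq|x-y|$.
This proves the first assertion.

For $0<\epsilon<L$ and large $k$, it follows that
$$
B_{L-\epsilon}\subset B_L^{g_k}(0)\subset B_{L+\epsilon}.
$$
The second inclusion holds because a path from $0$ that leaves $B_{L+\epsilon}$ meets
$\partial B_{L+\epsilon}$, where $d_{g_k}(0,\cdot)>L$. Hence the identity map gives the
Gromov--Hausdorff convergence. The volume statement follows from these inclusions
with $L=1$, since $\sqrt{\det g_k}\to1$ in $L^1_{\loc}$.
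\end{proof}

\section{Asymptotic properties}

From now on, $g$ is as in Theorem \ref{main}. After a linear change of coordinates,
which turns $\overline B$ into a solid ellipsoid, we may assume $g_0(0)=I$. The
inversion $\iota(y)=y/|y|^2$ identifies the punctured ellipsoid with
$M=\R^n\setminus D$, where $D$ is a smooth bounded open neighborhood of $0$. On $M$,
$$
\iota^*g=w^{\frac4{n-2}}h,\qquad\text{where}\quad
w(y)=|y|^{2-n}u(\iota(y)),\quad h=|y|^4\iota^*g_0 .
$$
The matrix $P(y)=|y|^2d\iota_y=I-2yy^T/|y|^2$ is symmetric, orthogonal and homogeneous
of degree zero, and $h-I=P\,(g_0\circ\iota-I)\,P$. Consequently,
\begin{equation}\label{flat}
|\nabla^j(h-I)|\leq C|y|^{-1-j},\qquad j=0,1,2 .
\end{equation}
In particular, $R(h)=O(|y|^{-3})$ belongs to $L^{n/2}$.

Extend $h$ to a smooth metric on $\R^n$, and $w$ to a smooth positive function, in any
way. Set $\tilde g=w^{\frac4{n-2}}h$. The conformal scalar curvature equation is
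\eqref{eq}, with
$$
a=\sqrt{\det h}\;h^{-1},\qquad
f=\frac{n-2}{4(n-1)}\sqrt{\det h}\,\Bigl(R(\tilde g)w^{\frac4{n-2}}-R(h)\Bigr).
$$
Since $dV_{\tilde g}$ is comparable to $w^{2^*}dy$, the two hypotheses of
Theorem \ref{main} give
$$
f\in L^{\frac n2}(\R^n),\qquad\int_{\R^n}w^{2^*}=\infty .
$$

\begin{lem}\label{asy}
Let $w_r(y)=w(ry)/m(r)$. As $r\to\infty$, we have $\log m(r)=o(\log r)$, and $w_r\to1$
in $L^q_{\loc}(\R^n)$ for all $q<\infty$ and in $W^{2,p}_{\loc}(\R^n\setminus\{0\})$
for all $p\in(1,\frac n2)$.
\end{lem}

\begin{proof}
With $a_r(y)=a(ry)$ and $f_r(y)=r^2f(ry)$, we have
\begin{equation}\label{eq.r}
-\dv(a_r\nabla w_r)=f_rw_r .
\end{equation}
The $a_r$ are uniformly bounded, and $a_r\to I$ in $C^1_{\loc}(\R^n\setminus\{0\})$ by
\eqref{flat}. For $1\leq p<\frac n2$ and $0<\epsilon<L$, H\"older's inequality gives
$$
\|f_r\|_{L^p(B_L)}\leq C\epsilon^{\frac np-2}\|f\|_{L^{n/2}(\R^n)}
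+CL^{\frac np-2}\|f\|_{L^{n/2}(\R^n\setminus B_{\epsilon r})}.
$$
Letting $r\to\infty$ and then $\epsilon\to0$, we see that
\begin{equation}\label{f.r}
f_r\to0\quad\text{in }L^p_{\loc}(\R^n)\text{ for all }p\in[1,\tfrac n2).
\end{equation}
Finally, Lemma \ref{growth} on $B_{Lr}$ and the bound $m(Lr)\leq C(L)m(r)$ give
\begin{equation}\label{bound}
\int_{B_L}w_r^q\leq C(q,L)\Bigl(1+\frac1{r^nm(r)^q}\Bigr),\qquad q\geq2^*,\ L\geq1 .
\end{equation}

\emph{Step 1: the limit is $1$.} Since $\int w^{2^*}=\infty$, the estimate \eqref{key}
forces $r^nm(r)^{2^*}\to\infty$. By \eqref{bound}, the family $\{w_r\}_{r\geq1}$ is
bounded in $L^{2^*}_{\loc}(\R^n)$. As $\int_{B_1}\log w_r=0$, Lemma \ref{log} and the
Poincar\'e inequality bound $\log w_r$ in $W^{1,2}_{\loc}(\R^n)$. Hence
$\nabla w_r=w_r\nabla\log w_r$ is bounded in $L^{\frac n{n-1}}_{\loc}(\R^n)$.

By Rellich's theorem, any sequence $r\to\infty$ has a subsequence along which
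$w_r\to w_\infty$ weakly in $W^{1,\frac n{n-1}}_{\loc}$, strongly in $L^1_{\loc}$ and
a.e., while $\log w_r\to\log w_\infty$ in $L^1_{\loc}$. The exponent
$\frac{2n}{n+2}$ dual to $2^*$ is less than $\frac n2$, so $f_rw_r\to0$ in $L^1_{\loc}$
by \eqref{f.r}. For $\psi\in C_c^\infty(\R^n)$, dominated convergence gives
$a_r\nabla\psi\to\nabla\psi$ in $L^n$. We may therefore pass to the limit in the weak
form of \eqref{eq.r}, and $w_\infty\geq0$ is harmonic on all of $\R^n$. By Liouville's
theorem it is constant, and the constant is $1$ because $\int_{B_1}\log w_\infty=0$.
Since the sequence was arbitrary,
$$
w_r\to1\quad\text{and}\quad\log w_r\to0\qquad\text{in }L^1_{\loc}(\R^n).
$$

\emph{Step 2: higher exponents.} By Step 1,
$$
\log m(2r)-\log m(r)=\frac1{|B_2|}\int_{B_2}\log w_r\to0 .
$$
As $\log m$ is continuous, summing over dyadic scales gives $\log m(r)=o(\log r)$.
Thus $r^nm(r)^q\to\infty$ for every $q$. By \eqref{bound}, $w_r$ is bounded in every
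$L^q_{\loc}(\R^n)$, and by interpolation it tends to $1$ in each of these spaces.
Now \eqref{f.r} and H\"older's inequality show that $f_rw_r\to0$ in $L^p_{\loc}$ for
all $p\in(1,\frac n2)$. Applying (B) to $w_r-1$ on annuli completes the proof.
\end{proof}

The geometric part of the theorem follows.

\begin{cor}
Statements 1) and 2) of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
We first treat $(\R^n,\tilde g,0)$. The dilation $y\mapsto ry$ pulls $\tilde g$ back to
$$
\rho(r)^2\,w_r^{\frac4{n-2}}h(r\,\cdot),\qquad\text{where }\rho(r)=r\,m(r)^{\frac2{n-2}} .
$$
The function $\rho(r)$ is continuous and tends to infinity. So any sequence
$\rho_k\to\infty$ can be written, for large $k$, as $\rho_k=\rho(r_k)$ with
$r_k\to\infty$. Then $(\R^n,\rho_k^{-2}\tilde g,0)$ is isometric to $(\R^n,g_k,0)$, where
$g_k=w_{r_k}^{\frac4{n-2}}h(r_k\,\cdot)$. For $p$ close to $\frac n2$, we have
$W^{2,p}_{\loc}\subset W^{1,s}_{\loc}$ with $s=\frac{np}{n-p}>n-1$. By \eqref{flat} and
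Lemma \ref{asy}, Proposition \ref{distance} applies, and it gives 1) and 2) for
$(\R^n,\tilde g,0)$.

It remains to remove $D$. Regard $g$ as a metric on $M$, and $x_0$ as a point of $M$.
If a path joining two points of $M$ meets $\overline D$, the part between its first and
last contact can be replaced by a path of bounded length in $\partial D$. Hence
$$
d_{\tilde g}\leq d_g\leq d_{\tilde g}+C\quad\text{on }M\times M .
$$
Moreover, $\overline D$ has finite $\tilde g$-volume and lies within bounded
$\tilde g$-distance of $x_0$. These bounded errors in distance vanish after division
by $\rho$, which proves 2). They also give
$B^{\tilde g}_{\rho-C}(0)\setminus D\subset B^g_\rho(x_0)\subset B^{\tilde g}_{\rho+C}(0)$,
which proves 1).
\end{proof}

We finish with statement 3).

\begin{pro}
The function $F=G^{-1}u$ belongs to $W^{2,p}(B_{1/2})$ for all $p<\frac n2$.
\end{pro}

\begin{proof}
We may assume $p>1$. Since $F$ is smooth in $B\setminus\{0\}$, it suffices to work in a
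small ball $B_\delta$ of our coordinates. Let $A=B_2\setminus\overline{B_{1/2}}$, so
that $\iota(A)=A$, and let $r$ be large. On $B_4\setminus B_{1/4}$, the function
$G_r(x)=r^{2-n}G(x/r)$ is harmonic for the metric $g_0(x/r)$, and
$C^{-1}\leq G_r\leq C$ by (C). Interior Schauder estimates then bound $1/G_r$ in
$C^2(\overline A)$, uniformly in $r$. From $u(x)=|x|^{2-n}w(\iota(x))$ we get
$$
F(x/r)=m(r)\,\frac{|x|^{2-n}}{G_r(x)}\,w_r(\iota(x)).
$$
So Lemma \ref{asy} gives $\|F(\cdot/r)\|_{W^{2,p}(A)}\leq Cm(r)$. Scaling back,
$$
\int_{r^{-1}A}H^p\leq Cr^{2p-n}m(r)^p,\qquad\text{where }
H=|\nabla^2F|+\frac{|\nabla F|}{|x|}+\frac{F}{|x|^2}.
$$
Since $2p<n$ and $m(r)=r^{o(1)}$, the right side is summable over $r=2^i$.
Thus $H\in L^p(B_\delta)$.

Let $\chi_\epsilon$ be a smooth function that vanishes on $B_\epsilon$, equals $1$
outside $B_{2\epsilon}$, and satisfies $|\nabla^j\chi_\epsilon|\leq C\epsilon^{-j}$ for
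$j=0,1,2$. For these $j$, the difference $\nabla^j(\chi_\epsilon F)-\nabla^jF$ vanishes
outside $B_{2\epsilon}$ and is bounded by $CH$ in $B_{2\epsilon}\setminus\{0\}$. So it
tends to $0$ in $L^p$ as $\epsilon\to0$. Hence the smooth functions $\chi_\epsilon F$
are Cauchy in $W^{2,p}(B_\delta)$, and their limit is $F$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
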